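\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}
\newcommand{\al}[1]{\aleph^{\LL}_{#1}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Bor}{\mathrm{Borel}}
\newcommand{\below}{\mathrm{below}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1.}}

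\begin{document}

\title{\bf The Exact Degrees of Borel Classification Problems\\ for Infinite Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how hard it is to decide whether a $1$-counter $\om$-language, a context-free $\om$-language or an infinitary rational relation belongs to a given Borel class. Finkel proved in 2009 that these problems are $\Pi^1_2$-hard and asked for their exact complexity. We show that deciding whether the language is Borel is $1$-equivalent to the $\Sigma_2$-theory $\Theta$ of $\LL_{\om_1}$. For each Borel class of recursive level, the problem is $\Pi^1_2$-complete if a specific cardinal of $\LL$ is countable, and is equivalent to $\Theta$ otherwise. For $\bS_{n+2}$ this cardinal is $\al{n}$. Five classes give problems which are $\Pi^1_2$-complete in ZFC. All the others give $\Sigma^1_3$-complete problems if $\mathbf V=\LL$, and the jump from $\Pi^1_2$ to $\Sigma^1_3$ can be forced to occur at any finite level from $4$ on. We also obtain the exact degrees at the non recursive levels, except for countably many classes which lie at or beyond the first fixed point of the aleph function of $\LL$.
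\end{abstract}

\section{Introduction}

A basic question about a machine reading infinite words is the position of its language in the Borel hierarchy. Safety properties are closed sets, recurrence properties are $\bP_2$-sets, and a language outside $\bD_3$ has no deterministic Muller acceptor of any kind. For finite automata, Landweber showed how to compute this position \cite{Lan69}. A single counter, used non deterministically, changes the situation completely. Finkel proved that B\"uchi $1$-counter automata and $2$-tape B\"uchi automata reach the same topological complexity as Turing machines, whose $\om$-languages are the effective analytic sets \cite{Fin06a,Fin06b,Sta97}.

Castro and Cucker located the classical decision problems about $\om$-languages of Turing machines in the analytical hierarchy \cite{CC89}. Building on their work, Finkel showed in \cite{Fin09a} that universality, inclusion, regularity, determinizability and several other problems are $\Pi^1_2$-complete already for $1$-counter and $2$-tape automata. For Landweber's problem he obtained two bounds. Membership in $\bS_\alpha$ or in $\bP_\alpha$ is $\Pi^1_2$-hard for every countable $\alpha$, and it is in $\Sigma^1_3$ for recursive $\alpha$. He left the exact complexity open \cite[Section 5]{Fin09a}.

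In \cite{Fin09b} he then found a $1$-counter automaton whose language is $\bP_2$ in one model of ZFC and non Borel in another. Using Shoenfield's theorem, he concluded that the problems for $\bS_\alpha$, $\alpha>2$, and for $\bP_\alpha$, $\alpha\geq2$, are not in $\Pi^1_2$. The argument compares two models, and shows that no single $\Pi^1_2$-formula defines the problem in both. The conclusion has to be read in this sense. Indeed we shall see that in some models these problems are $\Pi^1_2$-complete for all recursive $\alpha$.

We answer here the question of \cite{Fin09a}. Let $\LL$ be the constructible universe and let $\Theta$ be the set of $\Sigma_2$-sentences true in $\LL_{\om_1}$. This is a $\Sigma^1_3$-set. We attach to each Borel class $\Gamma$ a \emph{threshold} $t(\Gamma)$, given by the table below, where $2\leq n<\om$ and $\lambda$ is a limit ordinal. The classes of level $\alpha$ are $\bD_\alpha$, $\bS_\alpha$ and $\bP_\alpha$.
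\[
\begin{array}{c|l@{\qquad\quad}c|l}
t(\Gamma)&\Gamma&t(\Gamma)&\Gamma\\ \hline
0&\text{level }1,\ \bD_2,\ \bS_2&\lambda&\text{level }\lambda,\ \bD_{\lambda+1},\ \bS_{\lambda+1}\\
1&\bP_2,\ \text{level }3&\lambda+1&\bP_{\lambda+1},\ \text{level }\lambda+2\\
n&\text{level }n+2&\lambda+n&\text{level }\lambda+n+1
\end{array}
\]
The following results are proved in ZFC. They hold for Turing machines, real time $1$-counter automata, pushdown automata and $2$-tape automata alike.
\begin{enumerate}
\item Deciding whether the accepted set is Borel is $1$-equivalent to $\Theta$. Membership in any fixed Borel class reduces to $\Theta$.
\item Let the level of $\Gamma$ be recursive, or more generally smaller than the first non $\Delta^1_2$ ordinal $\delta^1_2$. Membership in $\Gamma$ is $\Pi^1_2$-complete if $\al{t(\Gamma)}$ is countable, and is $1$-equivalent to $\Theta$ otherwise.
\item At a level $\alpha\geq\delta^1_2$ the problem is never in $\Pi^1_2$. It is equivalent either to $\Theta$ or to an explicit set $B_\alpha$, and we say which. This last statement leaves out three classes at each of countably many ordinals, none of them below the first fixed point of $\xi\mapsto\al{\xi}$. If $\om_1$ is below that fixed point, as it is when $\mathbf V=\LL$, no class is left out.
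\end{enumerate}
So the place of these problems in the analytical hierarchy measures how many cardinals of $\LL$ are countable. For instance, deciding whether a context-free $\om$-language is $\bS_7$ is a $\Pi^1_2$ problem if and only if $\al{5}$ is countable.

The proof splits membership in $\Gamma$ into two conditions: the set is Borel, and it can be separated by a $\Gamma$-set from each constituent of its complement. Louveau's theorem \cite{Lou80} controls the second condition. Below the threshold, the second condition implies the first. Above it, we build sets for which the second condition always holds while the first expresses an arbitrary $\Sigma_2$-sentence.

Several ingredients come from earlier work. The link between cardinals of $\LL$ and coanalytic sets with constituents of bounded rank was found in the study of a problem of Lusin, by Stern \cite{Ste84} and Sami \cite{Sam84}. It was made exact by Debs and Saint Raymond \cite{DSR03,DSR07}, who already match $\al{\xi+1}$ with the level $1+\xi+2$. Proposition \ref{locglob} should be regarded as a separation form of their theorems. We give a short direct proof, which uses Stern's idea of counting in $\LL$ the possible behaviours of forcing conditions. At the second Borel level one could use instead Hurewicz-type theorems \cite{Kec77,Kec95}. The comparison of $\om$-models one cardinal at a time goes back to Friedman \cite{Fri71}. The sets of Proposition \ref{Ke} adapt a construction used by Kechris, Marker and Sami \cite{KMS89} and by Carl, Schlicht and Welch \cite{CSW22} to compute the supremum of the Borel ranks of $\Pi^1_1$-sets; the latter paper relates this supremum to $\Sigma_2$-definability in $\LL_{\om_1}$. Our contribution is the determination of the degrees of the decision problems.

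Section 2 fixes notation and introduces the sets of integers which serve as yardsticks. Section 3 contains the classification for Turing machines. It is transferred to $1$-counter and pushdown automata in Section 4, and to $2$-tape automata in Section 5. Section 6 lists what remains open.

\section{Analytical, Borel and constructible hierarchies}

\subsection{Sets of integers and sets of infinite words}

We use the notation of \cite{Fin09a} for automata and hierarchies, and refer to \cite{Kec95,Mos09} for descriptive set theory. We write $\leq_1$ for $1$-reducibility and $\equiv_1$ for the associated equivalence. All our sets of indices or formulas allow padding, so computable reductions can always be made injective.

The complement of a set $X$ is $X^-$. A \emph{Borel class} is one of $\bD_\alpha,\bS_\alpha,\bP_\alpha$, where the \emph{level} $\alpha$ satisfies $1\leq\alpha<\om_1$. The \emph{rank} of a Borel set is the least level of a class containing it. A set $S$ is \emph{in $\Gamma$ on $X$} if $S\cap X=S'\cap X$ for some $S'\in\Gamma$. We identify $2^\om\times2^\om$ with $2^\om$. The set of codes of well-orderings of subsets of $\mathbb N$ is $\WO$, and $\otp(w)$ is the order type of $w$.

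Let $\mathcal M_z$ be the non deterministic Turing machine of index $z$, reading $\om$-words over a two letter alphabet as in \cite{CC89,Fin09a}. One passes effectively from $z$ to a $\Sigma^1_1$-index of $L(\mathcal M_z)\subseteq2^\om$, and conversely \cite{Sta97}. We set
\[
I(\Gamma)=\{z\mid L(\mathcal M_z)\in\Gamma\},\qquad I(\Bor)=\{z\mid L(\mathcal M_z)\text{ is Borel}\}.
\]

\begin{The}[Louveau \cite{Lou80}]\label{louveau}
Let $x\in2^\om$ and let $\alpha\geq1$ be an ordinal recursive in $x$. If two $\Sigma^1_1(x)$-sets are separated by a $\bS_\alpha$-set, then they are separated by a set with a $\bS_\alpha$-code in $\Delta^1_1(x)$.
\end{The}

\begin{The}[Stern \cite{Ste78}, see also \cite{KMS89}]\label{stern}
For $1\leq\nu<\om_1$, the Borel rank of $\{w\in\WO\mid\otp(w)\leq\om^\nu\}$ is at least $\nu$ and smaller than $\nu+\om$.
\end{The}

\subsection{Sets of countable ordinals}

Throughout, $\om_1$ is the true first uncountable ordinal, and $\Sigma_1,\Sigma_2$ refer to the L\'evy hierarchy of formulas without parameters. Let $T$ be ZF without the power set axiom, with Collection and $\mathbf V=\LL$. We use the following standard facts \cite{Bar75,Dev84,Jec03}.
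\begin{enumerate}
\item[(F1)] $\LL_{\om_1}\models T$, and $\LL_\gamma\prec\LL_{\om_1}$ for unboundedly many $\gamma<\om_1$.
\item[(F2)] $T$ proves that $\LL_\kappa\prec_{\Sigma_1}\LL$ for every uncountable cardinal $\kappa$.
\item[(F3)] A set of integers is $\Sigma^1_2$ iff it is $\Sigma_1$ over $\LL_{\om_1}$. It is $\Sigma^1_3$ iff it is $\Sigma_2$ over the set HC of hereditarily countable sets.
\item[(F4)] $\delta^1_2<\al1$, $\LL_{\delta^1_2}\prec_{\Sigma_1}\LL_{\om_1}$, and each ordinal below $\delta^1_2$ is $\Sigma_1$-definable in $\LL_{\om_1}$.
\end{enumerate}
Since $\LL_{\om_1}$ is $\Sigma_1$-definable in HC, the $\Sigma_2$-theory $\Theta$ of $\LL_{\om_1}$ is a $\Sigma^1_3$-set. It is $\Sigma^1_2$-hard, hence not in $\Pi^1_2$.

In a model of $T$, $\card(v)$ is the cardinality of the ordinal $v$, and $\ind(v)$ is the order type of the set of infinite cardinals below $\card(v)$. Thus $\card(v)=\aleph_{\ind(v)}$ for infinite $v$.

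\begin{Deff}
Let $(\varphi_e)_{e\in\mathbb N}$ enumerate the $\Sigma_1$-formulas with one free variable. We set
\[
W_e=\{\eta<\om_1\mid\LL_{\om_1}\models\varphi_e(\eta)\},\qquad\|e\|=\sup\{\eta+1\mid\eta\in W_e\},
\]
\[
B_\alpha=\{e\mid\|e\|\leq\alpha\}\ \ (\alpha<\om_1),\qquad B_\infty=\{e\mid\|e\|<\om_1\},\qquad\Ht=\{\|e\|\mid e\in B_\infty\}.
\]
We denote by $\mu$ the least ordinal such that $\al\mu=\mu$.
\end{Deff}

A countable ordinal $\rho$ is in $\Ht$ iff the set of smaller ordinals is defined in $\LL_{\om_1}$ by a $\Sigma_1$-formula. We fix such a formula $\below_\rho(v)$. If $\LL_\gamma\models\below_\rho(\eta)$ for some $\gamma\leq\om_1$, then $\eta<\rho$.

The next lemma is a known form of Shoenfield's theorem. We recall the proof because the ordinals involved need not be countable in $\LL$.

\begin{Lem}\label{abs}
If $S\subseteq\WO^n$ is $\Sigma^1_2$, then $\{(\otp(w_1),\ldots,\otp(w_n))\mid\bar w\in S\}$ is $\Sigma_1$ over $\LL_{\om_1}$, uniformly in $n$ and in an index for $S$.
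\end{Lem}

\proo Take a recursive tree $V$ such that $\bar w\in S$ iff $V(\bar w,y)$ is well founded for some $y$. For $\eta_1,\ldots,\eta_n<\theta<\om_1$ consider the following game. Player I plays ordinals below $\theta$. Player II answers with longer and longer finite parts of $\bar w$, of $y$, of order embeddings $f_i$ of $w_i$ into $\eta_i$, and of a strictly decreasing map from $V(\bar w,y)$ to $\theta$. When I plays an ordinal below $\eta_i$, II must put it in the range of $f_i$. She wins if she is never stuck.

As I can enumerate $\theta$, the tuple $\bar\eta$ is in our set iff II wins for some $\theta$. The game is closed and belongs to $\LL_{\om_1}$. So $\LL_{\om_1}$ contains a winning strategy for one of the players, and this strategy is still winning in the universe. The required formula says that for some $\theta$ there is a strategy with which II is never stuck. \ep

\begin{Lem}\label{B}
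\begin{enumerate}
\item[(a)] $B_\infty\equiv_1\Theta$, and $B_\alpha\leq_1\Theta$ for every $\alpha<\om_1$.
\item[(b)] If $\alpha<\delta^1_2$, then $B_\alpha$ is $\Pi^1_2$-complete.
\item[(c)] $B_{\lambda+n}\leq_1B_\lambda$ for $\lambda<\om_1$ and $n<\om$.
\end{enumerate}
\end{Lem}

\proo (a) The statement $\exists\eta\,(W_e\subseteq\eta)$ is $\Sigma_2$, so $B_\infty\leq_1\Theta$. Conversely, given a $\Sigma_2$-sentence $\sigma$, let $W_e=\{\gamma\mid\LL_\gamma\models\neg\sigma\}$. If $\sigma\in\Theta$, then $\sigma$ holds in every $\LL_\gamma$ containing a witness, and $W_e$ is bounded. Otherwise $W_e$ is unbounded by (F1).

Given $\alpha$, choose $d$ such that $\|d\|\leq\om_1$ is as small as possible above $\alpha$. Then $e\in B_\alpha$ iff $\|e\|<\|d\|$ iff $\exists\eta\in W_d\,(W_e\subseteq\eta)$. This is $\Sigma_2$.

(b) By (F4), ``$W_e$ has an element $\geq\alpha$'' is $\Sigma_1$. For hardness, send a $\Sigma_1$-sentence to an index $e$ with $W_e=\om_1$ if the sentence is true and $W_e=\emptyset$ if it is false.

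(c) Replace $W_e$ by $\{\eta\mid\exists\eta'\in W_e\ \eta+n\leq\eta'\}$. \ep

\begin{Lem}\label{Ht}
\begin{enumerate}
\item[(a)] Every ordinal below $\delta^1_2$ is in $\Ht$.
\item[(b)] $\rho\in\Ht$ iff $\rho+1\in\Ht$, and in this case $\rho+\om\in\Ht$.
\item[(c)] If $\lambda<\mu$ is a countable limit ordinal, there is $\xi\in\Ht$ with $0<\xi<\lambda<\al\xi$.
\end{enumerate}
\end{Lem}

\proo Item (a) follows from (F4). For (b), note that $v<\rho+1$ iff $\forall v'<v\,(v'<\rho)$, that $v<\rho$ iff $v+1<\rho+1$, and that $v<\rho+\om$ iff $\exists v'<\rho+1\,(v<v'+\om)$.

For (c), let $0<\rho\in\Ht$ and $\al\rho<\om_1$. A countable ordinal $\eta$ is below $\al\rho$ iff some $\LL_\gamma$ with $\eta<\gamma<\om_1$ satisfies $T+\below_\rho(\ind(\eta))$. Hence $\al\rho\in\Ht$. Now $\mu$ is the limit of the sequence $\rho_0=0$, $\rho_{n+1}=\al{\rho_n}$, whose countable terms are therefore in $\Ht$. Take $n$ with $\rho_n<\lambda\leq\rho_{n+1}$ and set $\xi=\rho_n+1$. \ep

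\section{Infinite computations of Turing machines}

\subsection{Local membership in a Borel class}

Fix $z$, and let $A=L(\mathcal M_z)$ and $C=A^-$. From $z$ we compute a recursive tree $U$ on $2\times\om$ such that $x\in A$ iff the tree $U(x)=\{s\in\om^{<\om}\mid(x[|s|],s)\in U\}$ has an infinite branch. For $x\in C$ define
\[
r_x(s)=0\ \text{ if }s\notin U(x),\qquad r_x(s)=\sup_k\,(r_x(sk)+1)\ \text{ if }s\in U(x).
\]
The \emph{constituents} $C_\eta=\{x\in C\mid r_x(\emptyset)\leq\eta\}$, $\eta<\om_1$, are Borel. By the boundedness theorem, $A$ is Borel iff $C=C_\eta$ for some $\eta<\om_1$.

\begin{Deff}
The set $A$ is \emph{locally in} $\bS_\alpha$ (respectively, $\bP_\alpha$) if for every $\eta<\om_1$ some set of this class contains $A$ and is disjoint from $C_\eta$. It is locally in $\bD_\alpha$ if it is locally in both classes.
\end{Deff}

Clearly
\begin{equation}\label{split}
A\in\Gamma\quad\Longleftrightarrow\quad A\text{ is Borel and locally in }\Gamma.
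\end{equation}

\begin{Lem}\label{upper}
There are computable functions $f$ and $f_\Lambda$, for $\Lambda\in\{\mathbf\Delta,\mathbf\Sigma,\mathbf\Pi\}$, such that for all $z$:
\begin{enumerate}
\item[(a)] $A$ is Borel iff $f(z)\in B_\infty$;
\item[(b)] for $1\leq\alpha<\om_1$, $A$ is locally in $\Lambda^0_\alpha$ iff $f_\Lambda(z)\in B_\alpha$. Moreover $\|f_\Lambda(z)\|\geq1$.
\end{enumerate}
\end{Lem}

\proo (a) By Lemma \ref{abs} we can take $W_{f(z)}=\{r_x(\emptyset)\mid x\in C\}$.

(b) Let $v,w\in\WO$ with $\otp(v)\geq1$. The sets $A$ and $C_{\otp(w)}$ are uniformly $\Sigma^1_1(w)$. The statement that $y$ is a $\bS_{\otp(v)}$-code of a set containing $A$ and disjoint from $C_{\otp(w)}$ is $\Pi^1_1$ in $(y,v,w)$. By Theorem \ref{louveau}, if such a $y$ exists then one exists in $\Delta^1_1(v,w)$, and the quantifier $\exists y\in\Delta^1_1(v,w)$ preserves $\Pi^1_1$. Hence the set of $v\in\WO$ such that $A$ is not locally in $\bS_{\otp(v)}$ is $\Sigma^1_2$. By Lemma \ref{abs} we can take for $W_{f_{\mathbf\Sigma}(z)}$ the initial segment
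\[
\{0\}\cup\{\alpha\geq1\mid A\text{ is not locally in }\bS_\alpha\}.
\]
For $\mathbf\Pi$, exchange the two sets to be separated. For $\mathbf\Delta$, take the union of the two initial segments. \ep

\subsection{From local membership to membership}

We can now give the formal definition behind the table of the introduction.

\begin{Deff}
The \emph{threshold} $t(\Gamma)$ of a Borel class $\Gamma$ is the least $\xi$ such that either $\Gamma\subseteq\bS_{1+\xi+1}$, or $\xi$ is a successor ordinal and $\Gamma\subseteq\bP_{1+\xi+1}$.
\end{Deff}

We need an elementary form of forcing. A \emph{formula of level $0$} is a word $u\in2^{<\om}$, and $[u]$ is the set of its infinite extensions. For $\delta\geq1$, a \emph{formula of level $\delta$} is a countable set $F$ of formulas of levels smaller than $\delta$, and $[F]=(\bigcup_{G\in F}[G])^-$. Words and sets are treated as different objects. For $\delta\geq1$ the sets $[F]$ of level $\delta$ are exactly the $\bP_\delta$-sets.

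Consider a partially ordered set of \emph{conditions}, each condition $p$ carrying a word $u_p\in2^{<\om}$. Assume that $u_p$ is a prefix of $u_{p'}$ whenever $p'$ extends $p$, and that each condition has extensions with arbitrarily long words. We say that $p$ \emph{forces} a word $u$ if $u$ is a prefix of $u_p$. It forces a set $F$ if no extension of $p$, including $p$ itself, forces a member of $F$. Forcing is preserved by extension.

\begin{Lem}\label{generic}
Suppose that $p$ forces $F$, and let countably many dense sets of conditions be given. There is a chain $p=p_0,p_1,\ldots$ of successive extensions which meets these sets and such that $x=\bigcup_nu_{p_n}$ belongs to $[F]$.
\end{Lem}

\proo For each formula $G$ which is not a word, the conditions forcing either $G$ or a member of $G$ are dense, and no condition does both. Let the chain also meet these dense sets for the countably many subformulas $G$ of $F$, including $F$, and make $x$ infinite. By induction on $G$, $x\in[G]$ iff some $p_n$ forces $G$. \ep

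Enumerate $\om^{<\om}$ recursively as $s_0=\emptyset,s_1,\ldots$, and let $Q$ be the set of finite sequences
\[
q=\big\langle(x_i,r_x(s_i))\big\rangle_{i<n},\qquad x=x_0x_1\ldots\in C,\ n<\om,
\]
ordered by extension. We put $u_q=x_0\ldots x_{n-1}$, and $q(s_i)=r_x(s_i)$ for $i<n$. An inequality involving $q(s)$ always implies that $q(s)$ is defined. By Lemma \ref{abs}, $Q$ is definable over $\LL_{\om_1}$, so $Q\in\LL$. We have
\begin{equation}\label{meet}
\text{if }q\in Q\text{ is non-empty and forces }F,\text{ then }[F]\cap C_{q(\emptyset)}\neq\emptyset.
\end{equation}
Indeed, Lemma \ref{generic} gives a chain whose union is a pair $(x,r)$ with $x\in[F]$. Each finite part of $(x,r)$ comes from a point of $C$, so $r(s)>r(sk)$ whenever $s\in U(x)$. Hence $x\in C$ and $r_x\leq r$.

Define the \emph{types} of $q\in Q$ by
\[
\tp_0(q)=u_q,\qquad\tp_\delta(q)=\{(\varepsilon,\tp_\varepsilon(q'))\mid\varepsilon<\delta,\ q'\supseteq q\}\quad(\delta\geq1).
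\]
By induction, two conditions with the same $\delta$-type force the same formulas of level $\delta$. Let $\Tp_\delta=\{(\varepsilon,\tp_\varepsilon(q))\mid\varepsilon<\delta,\ q\in Q\}$. The whole construction takes place in $\LL$. There $\Tp_1$ is countable and each $\delta$-type, $\delta\geq1$, is a subset of $\Tp_\delta$. Since GCH holds in $\LL$, the set $\Tp_{1+\xi}$ has cardinality at most $\al\xi$ in $\LL$.

\begin{Lem}\label{key}
Let $\al\xi<\om_1$, $\alpha=1+\xi$ and $q_*\in Q$. Assume that for every $\eta<\al{\xi+1}$ there is $q\supseteq q_*$ with $q(\emptyset)\geq\eta$. Then there is a countable set $Q_*$ of non-empty extensions of $q_*$ with the following property: if a formula $F$ of level $\alpha+1$ is forced by all members of $Q_*$, then $[F]\cap A\neq\emptyset$.
\end{Lem}

\proo For a finite set $a\subseteq\Tp_\alpha$, let $Z_a$ be the set of $q\supseteq q_*$ such that, for each $(\varepsilon,\pi)\in a$, some initial segment of $q$ has $\varepsilon$-type $\pi$. For $1\leq\eta<\al{\xi+1}$ let
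\[
E_\eta=\{(s,a)\mid s\in\om^{<\om},\ a\subseteq\Tp_\alpha\text{ finite},\ \exists q\in Z_a\ \,q(s)\geq\eta\}.
\]
In $\LL$ this is a non-increasing sequence of subsets of a set of cardinality at most $\al\xi$. So we can fix $\eta$ with $E_\eta=E_{\eta+1}$. Call this set $E$. It is countable and contains $(\emptyset,\emptyset)$.

A \emph{witness} of $(s,a)$ is a $q\in Z_a$ with $q(s)\geq\eta$. Extensions of witnesses are witnesses. Also, a witness $q$ of $(s,a)$ is a witness of $(s,a\cup\{(\varepsilon,\tp_\varepsilon(q))\})$ for each $\varepsilon<\alpha$.

We use $E$ as a second set of conditions: $(s',a')$ extends $(s,a)$ if $s'\supseteq s$ and $a'\supseteq a$. For $p=(s,a)\in E$, let $u_p$ be the longest word $u$ such that $(0,u)\in a$, or the empty word if there is none. It is a prefix of $u_q$ for every witness $q$ of $p$. By the previous paragraph, $p$ has extensions with arbitrarily long words.

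The first component can be lengthened too. As $E=E_{\eta+1}$, some $q\in Z_a$ has $q(s)\geq\eta+1$. If $q$ comes from $x\in C$, then $r_x(sk)\geq\eta$ for some $k$, and a longer sequence coming from $x$ is a witness of $(sk,a)$.

Consider a chain in $E$ along which both the words and the first components become arbitrarily long, with limits $x$ and $y$. For each $n$, take a member $p=(s,a)$ of the chain with $|u_p|,|s|\geq n$. A witness of $p$ comes from some $x'\in C$ extending $u_p$ such that $r_{x'}(s)\geq1$, that is, $s\in U(x')$. Hence $(x[n],y[n])\in U$. This shows that $x\in A$. By Lemma \ref{generic}, it now suffices to find $Q_*$ such that every $F$ as in the statement is forced by $(\emptyset,\emptyset)$ in $E$.

We prove by induction on $\delta\leq\alpha$ the following two assertions, for $p=(s,a)\in E$ and $G$ of level $\delta$.
\begin{enumerate}
\item[(i)] If $q\in Q$ forces $G$ and $(\delta,\tp_\delta(q))\in a$, then $p$ forces $G$.
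\item[(ii)] If $p$ forces $G$, then every witness of $p$ forces $G$.
\end{enumerate}
For $\delta=0$ both follow from the definition of $u_p$. Let $\delta\geq1$.

For (i), suppose that an extension $p'$ of $p$ forces some $G'\in G$. By (ii) for $G'$, a witness $q'$ of $p'$ forces $G'$. But $q'\in Z_a$, so an initial segment of $q'$ has the same $\delta$-type as $q$ and therefore forces $G$. This is a contradiction.

For (ii), suppose that a witness of $p$ has an extension $q'$ forcing some $G'\in G$, of level $\varepsilon<\delta$. Then $(s,a\cup\{(\varepsilon,\tp_\varepsilon(q'))\})$ is in $E$ and extends $p$. It forces $G'$ by (i), again a contradiction.

Finally let $Q_*$ contain one witness of each $p\in E$, and let $F$, of level $\alpha+1$, be forced by all of them. By (ii), no $p\in E$ forces a member of $F$. So $(\emptyset,\emptyset)$ forces $F$. \ep

\begin{Pro}\label{locglob}
If $A$ is locally in $\Gamma$ and $\al{t(\Gamma)}<\om_1$, then $A\in\Gamma$.
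\end{Pro}

\proo By (\ref{split}) it suffices to show that $A$ is Borel. Assume that it is not, so that the ordinals $r_x(\emptyset)$, $x\in C$, are unbounded in $\om_1$. The classes $\bD_\delta$ and $\bS_\delta$ have the same threshold. By the definition of thresholds there are thus two cases, in which $\alpha=1+\xi$.

\case{First case} $A$ is locally in $\bS_{\alpha+1}$ and $\al\xi<\om_1$. Then $\al{\xi+1}\leq\om_1$, and Lemma \ref{key} applies to the empty condition $q_*$. Let $\theta=\sup\{q(\emptyset)\mid q\in Q_*\}<\om_1$. There is a formula $F$ of level $\alpha+1$ with $C_\theta\subseteq[F]$ and $[F]\cap A=\emptyset$. By (\ref{meet}), no extension of a member of $Q_*$ forces a member of $F$. So all members of $Q_*$ force $F$, which contradicts the lemma.

\case{Second case} $A$ is locally in $\bP_{\alpha+2}$ and $\al{\xi+1}<\om_1$. Take $q\in Q$ with $\theta=q(\emptyset)\geq\al{\xi+1}$. There is a countable set $F$ of formulas of level $\alpha+1$ such that $A\subseteq[F]$ and $[F]\cap C_\theta=\emptyset$. By (\ref{meet}), $q$ does not force $F$. So some $q_*\supseteq q$ forces some $G\in F$, and $[G]\cap A=\emptyset$. But all extensions of $q_*$ force $G$, and Lemma \ref{key} applied to $q_*$ gives $[G]\cap A\neq\emptyset$. \ep

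\subsection{Coding ordinals by models of set theory}

For the lower bounds we need $\Pi^1_1$-sets which code a prescribed set of ordinals and have the least possible Borel complexity.

We consider structures $M=(\mathbb N,\in^M,c^M)$ with a distinguished element, and identify each of them with its elementary diagram, a point of $2^\om$. For a first order formula $\phi$ and integers $\bar a$, the condition $M\models\phi(\bar a)$ is then clopen. We shall often split a set of structures into countably many relatively clopen pieces, according to the value of a definable element. This does not affect membership in a Borel class containing $\bP_2$.

Let $\psi(v)$ be any formula of set theory. We denote by $\Mod_\psi$ the set of $M$ such that:
\begin{enumerate}
\item[(M1)] $M$ satisfies $T$, ``$c$ is an infinite ordinal'', $\psi(c)$, and ``no $\LL_\gamma$ with $\gamma>c$ satisfies $T+\psi(c)$'';
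\item[(M2)] $M$ is an $\om$-model;
\item[(M3)] every element of $M$ is definable from $c$ and finitely many ordinals below $\card(c)$.
\end{enumerate}
This is an effective $\bP_2$-set. The set $D_\psi$ of its well founded members is $\Pi^1_1$, uniformly in $\psi$.

Let $S_\psi$ be the set of infinite $\eta$ such that $\LL_\gamma\models T+\psi(\eta)$ for some $\gamma$ with $\eta<\gamma<\om_1$. By (F1), it contains every infinite $\eta$ such that $\LL_{\om_1}\models\psi(\eta)$. For $\eta\in S_\psi$, let $N_\eta=(\LL_\gamma,\in,\eta)$ with $\gamma$ minimal, and let $D_{\psi,\eta}$ be the set of structures on $\mathbb N$ isomorphic to $N_\eta$.

\begin{Lem}\label{D}
$D_\psi=\bigcup_{\eta\in S_\psi}D_{\psi,\eta}$. If $S_\psi$ is unbounded in $\om_1$, then $D_\psi$ is not Borel.
\end{Lem}

\proo By (M1), each member of $D_\psi$ collapses to some $N_\eta$. Conversely, $N_\eta$ satisfies (M1) and (M2). The elements definable in $N_\eta$ from ordinals $\leq\eta$ form an elementary substructure. By condensation and minimality it collapses to $N_\eta$ itself, so all elements of $N_\eta$ are definable in this way. Applying the least bijection from $\card(\eta)$ onto $\eta$ gives (M3). The last assertion follows from the boundedness theorem. \ep

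In what follows all structures belong to $\Mod_\psi$. An ordinal $b$ of $M$ is \emph{standard} if its predecessors are well ordered. Their order type is then denoted $o_M(b)$, and $(\LL_b)^M$ collapses to $\LL_{o_M(b)}$. For $a\in\mathbb N$ and $\om\leq\kappa<\om_1$ let
\[
X(a,\kappa)=\{M\mid a\text{ is a cardinal of }M\text{ and }o_M(a)=\kappa\}.
\]
Let $i(\kappa)$ be the order type of the set of infinite cardinals of $\LL_\kappa$. If $M\in X(a,\kappa)$, then by (F2) the cardinals of $M$ below $a$ correspond to those of $\LL_\kappa$. So $\ind^M(a)$ is standard, with value $i(\kappa)$.

For an infinite ordinal $b$ of $M$, let $\lhd^M_b$ be the $<_\LL$-least, in $M$, well-ordering of $\card(b)$ of type $b$. For $\om\leq\kappa\leq\nu<\om_1$, let $\lhd_{\kappa,\nu}$ be the $<_\LL$-least well-ordering of $\kappa$ of type $\nu$. We define $Y(b,\kappa,\nu)$ as the set of $M$ such that
\[
b\text{ is an infinite ordinal of }M,\quad o_M(\card^M(b))=\kappa,\quad\text{and }o_M\text{ maps }\lhd^M_b\text{ onto }\lhd_{\kappa,\nu}.
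\]
It is empty if $\lhd_{\kappa,\nu}$ does not exist. These sets have two properties.
\begin{enumerate}
\item[(Y1)] If $M\in Y(b,\kappa,\nu)$, then $o_M(b)=\nu$.
\item[(Y2)] Let $b$ be an infinite ordinal of $M$. If $M$ is well founded, or if $b$ is below a standard cardinal $a$ of $M$, then $M\in Y(b,o_M(\card^M(b)),o_M(b))$.
\end{enumerate}
The first is clear. The second holds because $\lhd_b^M$ lies in a well founded level of $M$, namely $M$ itself or, by (F2), $(\LL_a)^M$. This level collapses to an initial segment of $<_\LL$.

\begin{Lem}\label{recog}
Let $\om\leq\kappa<\om_1$ and $\zeta=i(\kappa)$.
\begin{enumerate}
\item[(a)] $X(a,\kappa)\in\bP_{1+\zeta+1}$. If $\zeta$ is a limit ordinal and $\zeta<\kappa$, then $X(a,\kappa)\in\bP_\zeta$.
\item[(b)] For $\nu<\kappa$, the condition $o_M(b)=\nu$ is in $\bS_{1+\zeta}$ on $X(a,\kappa)$.
\item[(c)] For $\nu\geq\kappa$, the set $Y(b,\kappa,\nu)$ is in $\bP_{1+\zeta}$ on $X(a,\kappa)$, and it belongs to $\bP_{1+\zeta+1}$.
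\end{enumerate}
\end{Lem}

\proo We argue by induction on $\kappa$, and may assume that $X(a,\kappa)\neq\emptyset$. For infinite $\nu<\kappa$ put $Y(b,\nu)=Y(b,\card^{\LL_\kappa}(\nu),\nu)$. For finite $\nu$ let $Y(b,\nu)$ be the set of $M$ in which $b$ is the integer $\nu$. By (Y1) and (Y2), $M\in X(a,\kappa)$ iff $a$ is a cardinal of $M$ and
\begin{equation}\label{both}
\forall b<^Ma\ \exists\nu<\kappa\ \,M\in Y(b,\nu)\qquad\text{and}\qquad\forall\nu<\kappa\ \exists b<^Ma\ \,M\in Y(b,\nu).
\end{equation}
Moreover, on $X(a,\kappa)$ the condition $o_M(b)=\nu$ is equivalent to $M\in Y(b,\nu)$. So (b) and the first part of (a) will follow if we find a set $X'\supseteq X(a,\kappa)$ in $\bP_{1+\zeta+1}$ on which all the $Y(b,\nu)$ are in $\bS_{1+\zeta}$.

If $\zeta=0$, then $\kappa=\om$ and we take $X'=\Mod_\psi$. If $\zeta$ is a limit ordinal, the sets $Y(b,\nu)$ have rank smaller than $\zeta$ by (c) for smaller cardinals, and we take the same $X'$.

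Suppose that $\zeta=\zeta'+1$, and let $\kappa'$ be the largest cardinal of $\LL_\kappa$. Let $X'$ be the set of $M$ in which $a$ is the successor of a cardinal $a'$ such that $M\in X(a',\kappa')$. By induction $X'\in\bP_{1+\zeta'+1}$. For $\kappa'\leq\nu<\kappa$, the set $Y(b,\nu)$ is in $\bP_{1+\zeta'}$ on each $X(a',\kappa')$, hence in $\bS_{1+\zeta}$ on $X'$. For infinite $\nu<\kappa'$ it belongs to $\bP_{1+\zeta'}$, by the last assertion of (c). For finite $\nu$ it is relatively clopen. So $X'$ is as required.

Now let $\zeta<\kappa$ be a limit ordinal. We claim that the first half of (\ref{both}) can be replaced by
\[
\exists d\ \big[M\models a=\aleph_d\ \text{ and }\ M\in Y(d,\zeta)\big].
\]
This condition holds on $X(a,\kappa)$. Conversely, the second half of (\ref{both}) implies that the first $\zeta$ infinite cardinals of $M$ are standard and are those of $\LL_\kappa$. The new condition says that $a$ is their supremum, so $o_M(a)=\kappa$. The new condition has rank smaller than $\zeta$, and the second half of (\ref{both}) is in $\bP_\zeta$. This completes (a).

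For (c), a structure $M\in X(a,\kappa)$ is in $Y(b,\kappa,\nu)$ iff $b$ is an ordinal of $M$ of cardinality $a$ and, for all $b_1,b_2\in\mathbb N$ and $\nu_1,\nu_2<\kappa$,
\[
o_M(b_1)=\nu_1\ \wedge\ o_M(b_2)=\nu_2\ \longrightarrow\ \big(b_1\lhd^M_bb_2\leftrightarrow\nu_1\lhd_{\kappa,\nu}\nu_2\big).
\]
By (b) this is in $\bP_{1+\zeta}$ on $X(a,\kappa)$. The last assertion follows from (a), by splitting according to the value $a$ of $\card^M(b)$. \ep

For $\eta\in S_\psi$ we write $\kappa_\eta$ and $\zeta_\eta$ for the values of $\card(\eta)$ and $\ind(\eta)$ in $N_\eta$. Thus $\zeta_\eta=i(\kappa_\eta)\leq\eta$.

\begin{Pro}\label{complexity}
\begin{enumerate}
\item[(a)] $D_{\psi,\eta}\in\bP_{1+\zeta_\eta+1}$. If $\zeta_\eta$ is a limit ordinal smaller than $\kappa_\eta$, then $D_{\psi,\eta}\in\bP_{\zeta_\eta}$.
\item[(b)] If $S_\psi$ is bounded in $\om_1$, $\xi<\om_1$, and $\zeta_\eta\leq\xi$ for all $\eta\in S_\psi$, then $D_\psi\in\bD_{1+\xi+2}$.
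\item[(c)] Let $\lambda<\om_1$ be a limit ordinal, let $\xi<\lambda$, and let $d$ be one of the terms $c$ and $\ind(c)$. Assume that in every $N_\eta$ the values of $d$ and $\ind(d)$ are smaller than $\lambda$ and $\xi$ respectively. Let $K\subseteq D_\psi\times2^\om$ be such that each set $K^\nu=\{(M,y)\in K\mid o_M(d^M)=\nu\}$ is Borel of rank smaller than $\lambda$. Then $K\in\bD_\lambda$.
\end{enumerate}
\end{Pro}

\proo Let $X_\kappa=\{M\mid o_M(\card^M(c))=\kappa\}$. Splitting according to the value of $\card^M(c)$, we see that items (a) and (b) of Lemma \ref{recog} hold for $X_\kappa$ in place of $X(a,\kappa)$.

(a) Let $\kappa=\kappa_\eta$. By (M3), a structure $M\in X_\kappa$ is isomorphic to $N_\eta$ iff for all formulas $\phi$, all tuples $\bar b$ of integers and all tuples $\bar\nu$ of ordinals below $\kappa$,
\[
o_M(\bar b)=\bar\nu\ \longrightarrow\ \big(M\models\phi(c,\bar b)\leftrightarrow N_\eta\models\phi(\eta,\bar\nu)\big).
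\]
So $D_{\psi,\eta}$ is a subset of $X_\kappa$ which is in $\bP_{1+\zeta_\eta}$ on $X_\kappa$. Both assertions follow.

(b) By (a), $D_\psi\in\bS_{1+\xi+2}$. For the other half, let $S_\psi\subseteq\theta<\om_1$. Let $Y$ be the set of $M$ such that, for each infinite ordinal $b$ of $M$ below $\card^M(c)$, there are $\kappa',\nu<\theta$ with $i(\kappa')<\xi$ and $M\in Y(b,\kappa',\nu)$. These sets $Y(b,\kappa',\nu)$ belong to $\bP_{1+\xi}$, so $Y\in\bP_{1+\xi+2}$. By (Y2), $D_\psi\subseteq Y$. By (Y1), each $M\in Y$ belongs to some $X_\kappa$ with $\kappa\leq\theta$, and $i(\kappa)\leq\xi$ since all smaller infinite cardinals of $M$ have index below $\xi$. For such a $\kappa$ we have $X_\kappa\in\bP_{1+\xi+1}$, and the proof of (a) shows that $D_\psi$ is in $\bS_{1+\xi+1}$ on $X_\kappa$. Thus $X_\kappa\setminus D_\psi\in\bP_{1+\xi+1}$, and
\[
D_\psi=Y\setminus\bigcup_{\kappa\leq\theta,\ i(\kappa)\leq\xi}(X_\kappa\setminus D_\psi)\ \in\ \bP_{1+\xi+2}.
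\]

(c) Clearly $K=\bigcup_{\nu<\lambda}K^\nu\in\bS_\lambda$. For infinite $\nu<\lambda$, let $Y^\nu$ be the set of pairs $(M,y)$ such that $M\in Y(d^M,\kappa,\nu)$ for some $\kappa\leq\nu$ with $i(\kappa)<\xi$. For finite $\nu$, let it be the set of pairs such that $d^M$ is the integer $\nu$. The sets $Y^\nu$ are pairwise disjoint by (Y1), they belong to $\bS_{1+\xi+2}$, and $K^\nu\subseteq Y^\nu$ by (Y2). Therefore
\[
K^-=\Big(\bigcup_{\nu<\lambda}Y^\nu\Big)^-\ \cup\ \bigcup_{\nu<\lambda}(Y^\nu\setminus K^\nu)\ \in\ \bS_\lambda.
\]
\ep

\subsection{The exact degrees}

To define a reduction to $I(\Gamma)$, it is enough to compute an index of a $\Pi^1_1$-set. We then take a Turing machine accepting its complement.

\begin{Pro}\label{Ke}
From $e$ one can compute an index of a $\Pi^1_1$-set $K_e$, which is empty if $\|e\|=0$, such that for every countable limit ordinal $\lambda$:
\begin{enumerate}
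\item[(a)] if $\|e\|\leq\lambda$, then $K_e\in\bS_\lambda$;
\item[(b)] if $\|e\|>\lambda$, then $K_e$ is in no Borel class of level smaller than $\lambda+\om$.
\end{enumerate}
For each fixed countable limit ordinal $\lambda<\mu$ there is also a computable family of $\Pi^1_1$-sets $K'_e$ which satisfies, for this $\lambda$, item (b) and item (a) with $\bD_\lambda$ in place of $\bS_\lambda$.
\end{Pro}

\proo Let $\psi(v)$ be the formula $\exists\eta\,(\varphi_e(\eta)\wedge v<\eta+\om)$, and set
\[
K_e=\{(M,w)\mid M\in D_\psi,\ w\in\WO,\ \otp(w)\leq\om^{o_M(c^M)}\}.
\]
This set is $\Pi^1_1$, because a well founded $M$ computes a well-ordering of type $\om^{o_M(c^M)}$. It is the union over $\eta\in S_\psi$ of the products
\[
D_{\psi,\eta}\times\{w\in\WO\mid\otp(w)\leq\om^\eta\}.
\]
By Proposition \ref{complexity}(a) and Theorem \ref{stern}, each product has rank smaller than $\eta+\om$. If $\|e\|\leq\lambda$, then $S_\psi\subseteq\lambda$, which gives (a). If $\|e\|>\lambda$, then $\lambda+n\in S_\psi$ for all $n$. So $K_e$ has sections of rank at least $\lambda+n$, which gives (b).

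For $K'_e$, take $\xi$ as in Lemma \ref{Ht}(c) and add to $\psi$ the conjunct $\below_\xi(\ind(v))$. Each $\lambda+n$ satisfies it in $\LL_{\om_1}$, so (b) still holds. If $\|e\|\leq\lambda$, Proposition \ref{complexity}(c) applies with $d=c$. \ep

\begin{The}\label{borel}
$I(\Bor)\equiv_1\Theta$. For every Borel class $\Gamma$, $I(\Gamma)\leq_1\Theta$. In particular all these sets are $\Sigma^1_3$.
\end{The}

\proo We begin with the upper bounds. By Lemma \ref{upper}(a), $I(\Bor)\leq_1B_\infty$. By (\ref{split}) and Lemma \ref{upper}(b), $I(\Lambda^0_\alpha)=I(\Bor)\cap f_\Lambda^{-1}(B_\alpha)$. By Lemma \ref{B}(a), these sets are $\Sigma_2$ over $\LL_{\om_1}$. For the lower bound, Proposition \ref{Ke} shows that $K_e$ is Borel iff $e\in B_\infty$, and $B_\infty\equiv_1\Theta$. \ep

\begin{Deff}
A Borel class $\Gamma$ is \emph{tame} if $\al\tau<\om_1$ for every $\tau\in\Ht$ with $\tau\leq t(\Gamma)$. It is \emph{exceptional} if it is $\bD_\lambda$, $\bS_\lambda$ or $\bP_{\lambda+1}$ for a limit ordinal $\lambda\in\Ht$ with $\lambda\geq\mu$.
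\end{Deff}

There are at most countably many exceptional classes, and none if $\om_1<\mu$. A class of level smaller than $\delta^1_2$ is not exceptional, and by Lemma \ref{Ht}(a) it is tame iff $\al{t(\Gamma)}<\om_1$.

\begin{The}\label{main}
Let $\Gamma$ be a non exceptional Borel class of level $\alpha$.
\begin{enumerate}
\item If $\Gamma$ is tame, then $I(\Gamma)\equiv_1B_\alpha$.
\item If $\Gamma$ is not tame, then $I(\Gamma)\equiv_1\Theta$. The same then holds for every Borel class containing $\Gamma$.
\end{enumerate}
\end{The}

\proo 1. We first show that $I(\Gamma)\leq_1B_\alpha$. Write $\Gamma=\Lambda^0_\alpha$. By Lemma \ref{upper}(b), it suffices to prove that if $A=L(\mathcal M_z)$ is locally in $\Gamma$, then $A\in\Gamma$. Let $\alpha'=\|f_\Lambda(z)\|\leq\alpha$ and $\Gamma'=\Lambda^0_{\alpha'}$. Then $A$ is locally in $\Gamma'$, and $\alpha'\in\Ht$. Since $\alpha'=t(\Gamma')+n$ for some finite $n$, Lemma \ref{Ht}(b) gives $t(\Gamma')\in\Ht$. Also $t(\Gamma')\leq t(\Gamma)$, so $\al{t(\Gamma')}<\om_1$ by tameness. By Proposition \ref{locglob}, $A\in\Gamma'\subseteq\Gamma$.

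We now show that $B_\alpha\leq_1I(\Gamma)$. Suppose first that $\alpha<\delta^1_2$. The reduction in the proof of Lemma \ref{B}(b) produces indices $e$ with $\|e\|=0$ or $\|e\|=\om_1$. The set $K_e^-$ is the whole space in the first case and is non Borel in the second. So $I(\Gamma)$ is $\Pi^1_2$-hard, which suffices.

Otherwise write $\alpha=\lambda+n$ with $\lambda$ a limit ordinal. By Lemma \ref{B}(c) it suffices to reduce $B_\lambda$ to $I(\Gamma)$. If $\Gamma\supseteq\bP_\lambda$, then $K_e^-\in\Gamma$ iff $e\in B_\lambda$. There remain the classes $\bD_\lambda$ and $\bS_\lambda$. If $\lambda<\mu$, we use $K'_e$. If $\lambda\geq\mu$, then $\lambda\notin\Ht$ as $\Gamma$ is not exceptional. By Lemma \ref{Ht}(b), $\|e\|\leq\lambda$ then implies $\|e\|+\om<\lambda$, hence $K_e\in\bD_\lambda$. So the sets $K_e$ give a reduction again.

\medskip
2. The upper bound is Theorem \ref{borel}. For the lower bound, we compute from $e$ a $\Pi^1_1$-set whose complement is in $\Gamma$ if $e\in B_\infty$, and is non Borel otherwise. This reduces $B_\infty$ to the problem for any Borel class containing $\Gamma$.

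Let $\tau$ be the least element of $\Ht$ such that $\al\tau\geq\om_1$. Then $1\leq\tau\leq t(\Gamma)$. Let $\psi(v)$ be the formula
\[
\exists\eta\geq v\ \varphi_e(\eta)\ \wedge\ \below_\tau(\ind(v))\ \wedge\ \chi(v).
\]
Here $\chi$ is a formula, independent of $e$, which holds in $\LL_{\om_1}$ of all infinite ordinals. It is trivially true unless specified below. Since $\al\tau\geq\om_1$, the second conjunct also holds in $\LL_{\om_1}$ of all infinite ordinals. Therefore
\[
S_\psi=\{\eta\mid\om\leq\eta<\|e\|\},\qquad\zeta_\eta<\tau\ \text{ for all }\eta\in S_\psi.
\]
If $e\notin B_\infty$, then $D_\psi$ is not Borel by Lemma \ref{D}. Assume now that $e\in B_\infty$. As $t(\Gamma)\geq\tau$, one of the following cases occurs.

\case{First case} $\tau=\xi+1$ and $\Gamma\supseteq\bD_{1+\xi+2}$. Then $D_\psi^-\in\Gamma$ by Proposition \ref{complexity}(b).

\case{Second case} $\tau=\lambda+1$ with $\lambda$ a limit ordinal, and $\Gamma=\bP_{\lambda+1}$. Here $\lambda\in\Ht$, so $\lambda<\mu$. Take for $\chi(v)$ the formula $\ind(v)<\card(v)$. It holds in $\LL_{\om_1}$, where all values of $\ind$ are at most $\lambda<\mu$. By Proposition \ref{complexity}(a), each $D_{\psi,\eta}$ is in $\bP_\lambda$. So $D_\psi\in\bS_{\lambda+1}$.

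\case{Third case} $\tau$ is a limit ordinal and $\Gamma\supseteq\bP_\tau$. Each $D_{\psi,\eta}$ has rank smaller than $\tau$, so $D_\psi\in\bS_\tau$.

\case{Fourth case} $\tau$ is a limit ordinal and $\Gamma$ is $\bD_\tau$ or $\bS_\tau$. Then $\tau<\mu$. By Lemma \ref{Ht}(c), choose $\xi\in\Ht$ with $0<\xi<\tau<\al\xi$, and take for $\chi(v)$ the formula $\below_\xi(\ind(\ind(v)))$. It holds in $\LL_{\om_1}$ because there $\ind(v)<\tau<\al\xi$. For $\nu<\tau$, the union of the sets $D_{\psi,\eta}$ with $\zeta_\eta=\nu$ is in $\bS_{1+\nu+2}$. Proposition \ref{complexity}(c), with $d=\ind(c)$ and $K=D_\psi\times2^\om$, gives $D_\psi\in\bD_\tau$.

\case{Fifth case} $\tau=1$ and $\Gamma=\bP_2$. Here $\om_1=\al1$, and we take for $\chi(v)$ the formula ``$v$ is countable''. Instead of $D_\psi$ we use the set $D'$ of the complete theories of the structures $N_\eta$, $\eta\in S_\psi$. A complete consistent theory belongs to $D'$ iff it contains the sentences of (M1) and the model formed by its definable elements is well founded. That model is computable from the theory, so $D'$ is $\Pi^1_1$, uniformly in $e$. If $e\in B_\infty$, then $D'$ is countable, hence in $\bS_2$. By (M2) and (M3), all elements of a structure in $\Mod_\psi$ are now definable. So $D_\psi$ is the preimage of $D'$ under the continuous map which sends $M\in\Mod_\psi$ to its theory. Hence $D'$ is not Borel if $e\notin B_\infty$. \ep

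\begin{Cor}\label{pi12}
Let $\Gamma$ be any Borel class, of level $\alpha$.
\begin{enumerate}
\item If $\alpha<\delta^1_2$ and $\al{t(\Gamma)}$ is countable, then $I(\Gamma)$ is $\Pi^1_2$-complete.
\item If $\alpha<\delta^1_2$ and $\al{t(\Gamma)}$ is uncountable, then $I(\Gamma)\equiv_1\Theta$.
\item If $\alpha\geq\delta^1_2$, then $I(\Gamma)$ is $\Sigma^1_2$-hard.
\end{enumerate}
Thus $I(\Gamma)$ is in $\Pi^1_2$ only in the first case.
\end{Cor}

\proo The first two items follow from Theorem \ref{main} and Lemma \ref{B}(b). For the third, given a $\Sigma_1$-sentence $\sigma$, let $W_e=\{\gamma\mid\LL_\gamma\models\neg\sigma\}$. If $\sigma$ holds in $\LL_{\om_1}$, then $\|e\|+\om<\delta^1_2$ by (F4), so $K_e^-\in\Gamma$. Otherwise $\|e\|=\om_1$ and $K_e^-$ is not Borel. \ep

\section{Infinite computations of $1$-counter automata}

Let $\mathcal C_z$ be the real time B\"uchi $1$-counter automaton of index $z$ over the alphabet $\Omega$ of \cite{Fin09a}. We use the following simulation, obtained by composing Lemmas 3.6, 3.7 and 3.8 of that paper. It rests on the constructions of \cite{Fin06a}.

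\begin{Lem}[Finkel]\label{H}
There are a continuous injection $g:2^\om\to\Omega^\om$ and an injective computable function $H$ such that $L(\mathcal C_{H(z)})^-=g(L(\mathcal M_z)^-)$ for all $z$.
\end{Lem}

\begin{The}\label{counter}
$\{z\mid L(\mathcal C_z)\text{ is Borel}\}\equiv_1\Theta$, and $\{z\mid L(\mathcal C_z)\in\Gamma\}\equiv_1I(\Gamma)$ for every Borel class $\Gamma$. Hence Theorems \ref{borel} and \ref{main} and Corollary \ref{pi12} hold for real time B\"uchi $1$-counter automata.
\end{The}

\proo The language $L(\mathcal C_z)$ is $\Sigma^1_1$, uniformly in $z$, and $\Omega^\om$ is recursively homeomorphic to $2^\om$. This gives the upper bounds.

For the lower bounds we use $H$. The map $g$ is a homeomorphism onto a closed set. So a set $C\subseteq2^\om$ is Borel iff $g(C)$ is Borel, and the two sets belong to the same Borel classes of level at least $2$. This settles all cases except level $1$. For a class of level $1$, the set $I(\Gamma)$ is $\Pi^1_2$-complete. Its hardness was obtained with languages which are either the whole space or non Borel, and $H$ preserves both properties. \ep

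A $1$-counter automaton is a pushdown automaton, and context-free $\om$-languages are uniformly $\Sigma^1_1$. So the same proof gives the next statement.

\begin{Cor}
Theorem \ref{counter} also holds for the context-free $\om$-languages, given by B\"uchi pushdown automata.
\end{Cor}

We can now read off the position of these problems in the analytical hierarchy.

\begin{Cor}\label{models}
Consider the problem of deciding whether a given $1$-counter or context-free $\om$-language belongs to a Borel class $\Gamma$.
\begin{enumerate}
\item For $\bD_1$, $\bS_1$, $\bP_1$, $\bD_2$ and $\bS_2$ it is $\Pi^1_2$-complete.
\item If $\mathbf V=\LL$, it is $\Sigma^1_3$-complete for every other Borel class. So is the problem of deciding whether the language is Borel.
\item Let $1\leq n<\om$. In the extension of $\LL$ by the collapse $\mathrm{Col}(\om,\al n)$, it is $\Pi^1_2$-complete for the classes of level at most $n+2$, and $\Sigma^1_3$-complete for all the others.
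\item If $\al\xi$ is countable for all $\xi<\delta^1_2$, it is $\Pi^1_2$-complete for all classes of level smaller than $\delta^1_2$. This hypothesis can be forced over $\LL$.
\item If $0^\sharp$ exists, the hypothesis of item 4 holds, and the problem is in $\Delta^1_3$ for every $\Gamma$. So is the problem of deciding whether the language is Borel.
\end{enumerate}
\end{Cor}

\proo Items 1 and 4 follow from Corollary \ref{pi12}. The hypothesis of item 4 holds after collapsing $\al{\delta^1_2}$, since $\delta^1_2$ is absolute. If $\mathbf V=\LL$, then $\LL_{\om_1}=\mathrm{HC}$, so $\Theta$ is $\Sigma^1_3$-complete by (F3), and no class with a non zero threshold is tame or exceptional. This gives item 2.

In the extension $\LL[G]$ of item 3 we have $\om_1=\al{n+1}$, so the tame classes are those of level at most $n+2$. It remains to check that $\Theta$ is $\Sigma^1_3$-complete there. We have $\mathrm{HC}=\LL_{\om_1}[G]$. By homogeneity of the collapse, a sentence $\exists u\forall v\,\phi(u,v)$ with $\phi$ bounded holds in HC iff
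\[
\LL_{\om_1}\models\exists p\ \exists\dot u\ \forall\dot v\ \ p\Vdash\phi(\dot u,\dot v).
\]
The forcing relation for $\phi$ is $\Delta_1$ in the parameter $\al n$, and this parameter is $\Sigma_2$-definable in $\LL_{\om_1}$. So the displayed statement is $\Sigma_2$, and (F3) applies.

Finally, if $0^\sharp$ exists then $\om_1$ is inaccessible in $\LL$ and $\LL_{\om_1}\prec\LL$. Hence $\Theta$ is recursive in $0^\sharp$, which is a $\Delta^1_3$-set \cite{Jec03}. Item 5 follows from Theorem \ref{borel}. \ep

\section{Infinite computations of $2$-tape automata}

Let $\mathcal T_z$ be the $2$-tape B\"uchi automaton of index $z$ over the alphabet $\Omega'$ of \cite{Fin09a}, and let $R(\mathcal T_z)\subseteq\Omega'^\om\times\Omega'^\om$ be the relation it accepts. Taking complements in Lemma 4.5 of \cite{Fin09a}, which comes from \cite{Fin06b}, gives the following statement.

\begin{Lem}[Finkel]
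There are a continuous injection $h:\Omega^\om\to\Omega'^\om$, a word $y_0\in\Omega'^\om$ and an injective computable function $H'$ such that $R(\mathcal T_{H'(z)})^-=h(L(\mathcal C_z)^-)\times\{y_0\}$ for all $z$.
\end{Lem}

\begin{The}
$\{z\mid R(\mathcal T_z)\text{ is Borel}\}\equiv_1\Theta$, and $\{z\mid R(\mathcal T_z)\in\Gamma\}\equiv_1I(\Gamma)$ for every Borel class $\Gamma$. Hence Theorems \ref{borel} and \ref{main} and Corollaries \ref{pi12} and \ref{models} hold for infinitary rational relations.
\end{The}

\proo The relations $R(\mathcal T_z)$ are uniformly $\Sigma^1_1$, which gives the upper bounds. For the lower bounds, repeat the proof of Theorem \ref{counter} with the reduction $H'\circ H$ and the continuous injection $x\mapsto(h(g(x)),y_0)$. \ep

\section{Concluding remarks and further work}

Both bounds of \cite{Fin09a} turn out to be attained. From $\bP_2$ on, at each recursive level, the lower bound $\Pi^1_2$ is exact in some models of ZFC and the upper bound $\Sigma^1_3$ is exact in others. The degrees nevertheless have a description which is valid in all models, in terms of the sets $B_\alpha$ and $\Theta$.

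We have not found the exact degree for the exceptional classes, unless they contain a non exceptional class which is not tame. In the remaining cases we only know that the problem reduces to $\Theta$ and is hard for both $\Sigma^1_2$ and $\Pi^1_2$. The difficulty is that an ordinal $\lambda=\al\lambda$ cannot be recognized in a model through a smaller index, as was done in Lemma \ref{recog}(a) and Proposition \ref{complexity}(c). We expect the answer to depend on reflection properties of $\lambda$ in $\LL$.

It would also be natural to replace the Borel classes by arbitrary Borel Wadge classes. The splitting (\ref{split}) makes sense for them, and Proposition \ref{locglob} applies to every Wadge class contained in a Borel class $\Gamma$ such that $\al{t(\Gamma)}$ is countable. A complete answer would be the counterpart, for context-free $\om$-languages, of Wagner's refinement \cite{Wag79} of Landweber's theorem.

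\end{document}
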